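\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\KL}{KL}

\title{Sharp Brascamp--Lieb inequalities below $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D15, 42B20, 94A17, 11B30}
\keywords{Brascamp--Lieb inequalities, Young's inequality, multilinear convolution, quasi-Banach range, Gaussian extremizers, entropy}

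\begin{document}

\begin{abstract}
We study the operators obtained by integrating a Brascamp--Lieb product along the fibers of one more linear map, with target space $L^p$, $p<1$. For simple data we prove a dichotomy. If some additive map, not necessarily continuous, preserves the kernels of the datum but not the direction of the fibers, then no estimate with $p<1$ holds, not even of restricted weak type. Otherwise, strong-type estimates hold for all exponents near those of the datum, and the best constants are attained by Gaussians.

As an application, we determine which multilinear convolution operators with slopes in general position satisfy Young's inequality, for arbitrary kernels in $L^r$, with some $p<1$. We also continue the sharp Young inequality of Beckner and Brascamp--Lieb past the Banach range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several of the basic inequalities of Analysis, among them those of H\"older, Young, and Loomis--Whitney, are instances of the \textit{Brascamp--Lieb inequality} (see \cite{BL}). Given linear surjections $B_j:H\to H_j$ between Euclidean spaces, it reads
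\begin{equation}\label{BLintro}
\int_H\prod_{j=1}^m|f_j(B_jz)|\,dz\le C\prod_{j=1}^m\|f_j\|_{p_j}.
\end{equation}
Its theory rests on two theorems. Bennett, Carbery, Christ, and Tao \cite{BCCT} characterized the finiteness of $C$ by counting dimensions of subspaces. Lieb \cite{Lieb} proved that the best constant can be computed with Gaussians, extending the work on Young's inequality in \cite{Beckner,BL}.

In practice, one often integrates only some of the variables. A typical case is the multilinear convolution
\begin{equation}\label{Tg}
T_g(f_1,\dots,f_m)(x):=\int_{\R^n}f_1(x-\theta_1y)\cdots f_m(x-\theta_my)g(y)\,dy,
\end{equation}
where $m\ge2$ and $\theta_1,\dots,\theta_m$ are distinct non-zero real numbers. Young's inequality for this operator is the estimate
\begin{equation}\label{Young}
\|T_g(f_1,\dots,f_m)\|_p\le C\|g\|_r\prod_{j=1}^m\|f_j\|_{p_j},\qquad \frac1r+\sum_{j=1}^m\frac1{p_j}=1+\frac1p.
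\end{equation}
For $p\ge1$, duality turns it into a case of \eqref{BLintro}; see \cite{GN} for kernels in $L^{r,\infty}$. For $p<1$, neither of the two theorems above applies.

Estimates with $p<1$ have long been known for particular kernels. The bilinear fractional integral was treated in \cite{GK,KS}, and other positive bilinear operators in \cite{GS}. Answering a question of Kenig and Stein, Christ \cite{Christ} considered three functions and the kernel $g=\chi_{[-1,1]}$. He discovered that the existence of bounds beyond the elementary range depends on the rationality of a cross-ratio of the slopes, and he related the problem to the sums-differences inequalities of Katz and Tao \cite{KT}.

Arbitrary kernels were recently taken up by Alves, \v{C}olovi\'c, and Grafakos \cite{ACG}. They refined \eqref{Young} in the Lorentz scale for $p>1$. For $n=1$ and $(\theta_1,\theta_2)=(-1,1)$, they showed that its restricted weak-type form with $p_1=p_2=1$ fails for every $p<1$. Their positive results with $p<1$ require $g$ to be radially decreasing or the characteristic function of a cube. This leaves open when \eqref{Young} can hold with $p<1$, and what its best constant is.

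The purpose of this article is to decide when Brascamp--Lieb inequalities continue below $L^1$, and to extend Lieb's theorem to this setting. Take one more linear surjection $B_0:H\to H_0$, and let $T(f_1,\dots,f_m)$ be the integral of $\prod_j f_j\circ B_j$ along the fibers of $B_0$. We assume that the datum in \eqref{BLintro} is \textit{simple} in the sense of \cite{BCCT}. We call $\ker B_0$ \textit{rigid} if every additive map $\varphi:H\to H$, continuous or not, satisfies
\[
\varphi(\ker B_j)\subseteq\ker B_j\ \text{ for }j=1,\dots,m\quad\Longrightarrow\quad\varphi(\ker B_0)\subseteq\ker B_0 .
\]
Our main result, Theorem~\ref{main}, says the following. If $\ker B_0$ is not rigid, then $T$ satisfies no estimate with $p<1$. If it is rigid, then
\[
T:L^{p_1}\times\dots\times L^{p_m}\longrightarrow L^p
\]
for all exponents with $p\le 1$ that are allowed by scaling and close enough to the original ones. In this range the best constant is attained by Gaussians, and by no other non-negative functions. Thus, arithmetic decides whether the constant is finite, but once it is finite, its value comes from a finite-dimensional computation.

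In particular (see Theorem~\ref{conv}), \eqref{Young} holds for some $p<1$ if, and only if
\[
\frac{\theta_2}{\theta_1}\in\mathbb Q\left(\frac{\theta_3-\theta_1}{\theta_2-\theta_1},\dots,\frac{\theta_m-\theta_1}{\theta_2-\theta_1}\right).
\]
The same theorem covers kernels of several variables, whose study was deferred in \cite{ACG}. For the slopes $-1$ and $1$ we obtain in Corollary~\ref{sharpyoung} the sharp inequality
\[
\|T_g(f_1,f_2)\|_p\le\left(\frac s{2p}\right)^{\frac n{2p}}\left(\frac s{2r'}\right)^{\frac n{2r'}}\|f_1\|_s\|f_2\|_s\|g\|_r,\qquad\frac2s=\frac1p+\frac1{r'},
\]
for $1<r<\infty$ and $p_0(n,r)<p\le1$, where $p_0(n,r)<1$. The case $p=1$ is the theorem of Beckner and Brascamp--Lieb. These are upper bounds, and should not be confused with the reverse inequalities for exponents below one in \cite{BW,BL}.

The proof has two parts. First, we use the entropic form of \eqref{BLintro} (see \cite{CCE}) to study the subspaces whose entropy is controlled by the Brascamp--Lieb deficit. They form a lattice, to which we apply von Neumann's coordinatization argument \cite{vN}, after adding a conditionally independent copy of one variable as in \cite{KT}. The closest result of this kind is due to Tao \cite{Tao}. For discrete random variables in the plane, he bounded sum-difference exponents in terms of rational expressions of the output slope in the input slopes. For three linear forms in the plane, the role of rationality goes back to \cite{Christ,KT}.

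Second, we show that every competitor is close to a Gaussian, and that Gaussians are local maximizers. This is the scheme of Bianchi and Egnell \cite{BE}. For $p=1$ and Young's inequality, the first of these facts is a theorem of Christ \cite{ChristY}. We borrow from \cite{ChristHY} the splitting of a perturbation into small and large values, and from \cite{ChristRS,DEFFL} the use of a monotone flow to pass from local to global stability. The non-sharp bound from the first part controls the large values.

We do not determine the full range of exponents, which is tied to the unknown optimal exponents in the sums-differences problem. Also, the neighborhood in which we obtain the best constant is not explicit, and it may depend on $n$.

\section{Preliminaries}

Here we fix our terminology and state the known results that we need.

\subsection{Notation and conventions}

All Euclidean spaces are finite-dimensional and carry their Lebesgue measure. We fix an integer $n\ge1$. A linear map $E\to F$ acts coordinatewise from $E^n$ to $F^n$, and we denote this extension by the same symbol. A \textit{density} is a non-negative function with integral one. We write $\mathcal A\lesssim\mathcal B$ if $\mathcal A\le C\mathcal B$ with $C$ independent of the functions and random vectors involved, and $\mathcal A\eqsim\mathcal B$ if $\mathcal A\lesssim\mathcal B\lesssim\mathcal A$. Constants may depend on $n$ and on the linear-algebraic data.

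\subsection{Brascamp--Lieb data}

Let $H$ be a Euclidean space of dimension $d\ge2$. For $j=0,\dots,m$, let $B_j:H\to H_j$ be a linear surjection, with $d_j:=\dim H_j\ge1$ and kernel $V_j$. Unless otherwise stated, sums and products over $j$ run from $1$ to $m$.

Given non-negative functions $f_j$ on $H_j^n$, we define $T\vec f$ on $H_0^n$ by requiring that
\[
\int_{H_0^n}T\vec f\cdot f_0=\int_{H^n}f_0(B_0z)\prod_jf_j(B_jz)\,dz
\]
for every $f_0\ge0$. Since $T$ is positive, we only consider non-negative functions. For exponents $p_1,\dots,p_m,p$, we write
\[
a_j:=\frac1{p_j},\qquad\vec a:=(a_1,\dots,a_m),\qquad\eps:=\frac1p-1 .
\]
By dilation, an estimate for $T$ of strong or restricted weak type forces
\begin{equation}\label{scaling}
\sum_ja_jd_j=d+\eps d_0 ,
\end{equation}
so $\vec a$ determines $p$.

\begin{definition}
Given $c_1,\dots,c_m>0$, the datum $(\vec B,\vec c\,)$ is \textit{simple} if $\sum_jc_jd_j=d$, and
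\begin{equation}\label{simple}
\dim W<\sum_jc_j\dim B_jW\quad\text{for every subspace }0\ne W\ne H .
\end{equation}
A subspace $V\subseteq H$ is \textit{rigid} if $\varphi(V)\subseteq V$ for every additive map $\varphi:H\to H$ such that $\varphi(V_j)\subseteq V_j$, $j=1,\dots,m$.
\end{definition}

The difference of the two sides of \eqref{simple} takes finitely many values, so it is bounded below by some $\kappa_0>0$.

Parts (a) and (b) of the next result are proved in \cite{BCCT}. Part (c) is due to Ball and Barthe \cite{Ball,Barthe}. The case $n>1$ follows from $n=1$ by Fubini's theorem.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] If $\sum_jc_jd_j=d$ and \eqref{simple} holds with $\le$ in place of $<$, then $\int_{H^n}\prod_j(\rho_j\circ B_j)^{c_j}\le C$ for all densities $\rho_j$.
\item[(b)] If the datum is simple, then after invertible linear changes of variables in $H$ and in each $H_j$, it is \emph{geometric}. That is, $H_j\subseteq H$, $B_j$ is the orthogonal projection $P_j$ onto $H_j$, and $\sum_jc_jP_j=I$.
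\item[(c)] For every geometric datum, simple or not, the inequality in (a) holds with $C=1$.
\end{enumerate}
\end{theorem}

Until the end of Section~\ref{s6}, the datum is simple and geometric, and $B_0=P_0$ is also an orthogonal projection. This is no restriction, since linear changes of variables preserve rigidity and Gaussians, and multiply the norms by constants.

\begin{lemma}\label{irred}
No subspace $0\ne W\ne H$ is invariant under all of $P_1,\dots,P_m$. Moreover, if $J\subseteq\{1,\dots,m\}$ and $\bigcap_{j\in J}H_j\ne0$, then $\sum_{j\in J}c_j<1$. In particular, each $c_j<1$.
\end{lemma}

\begin{proof}
For an invariant $W$, taking traces gives $\dim W=\sum_jc_j\dim P_jW$, against \eqref{simple}. If $v$ is a unit vector in the intersection, then $1=\sum_{j\in J}c_j+\sum_{j\notin J}c_j|P_jv|^2$. The last sum is positive, since otherwise $\R v$ would be invariant.
\end{proof}

\subsection{Entropy}

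We say that a random vector $Z$ is \textit{regular} if it is bounded, it has a density $\rho$, and its entropy $h(Z):=-\int\rho\log\rho$ is finite. Images of regular vectors under linear surjections are regular, and an invertible linear map changes the entropy by a constant. We will use submodularity,
\begin{equation}\label{submod}
h(X,Y,W)+h(W)\le h(X,W)+h(Y,W),
\end{equation}
and Gibbs' inequality $h(Z)+\E\log F(Z)\le\log\int F$. We will also use Pinsker's inequality $\|\rho-\rho'\|_1^2\le2\KL(\rho,\rho')$, where $\KL(\rho,\rho'):=\int\rho\log(\rho/\rho')$. For all this, see \cite{CT}.

If $Z$ is regular in $H^n$, and $\rho_j$ is the density of $B_jZ$, then Gibbs' inequality gives
\begin{equation}\label{gibbs}
h(Z)-\sum_jc_jh(B_jZ)\le\log\int_{H^n}\prod_j(\rho_j\circ B_j)^{c_j}.
\end{equation}

The following identity replaces duality. It does not need the geometric normalization.

\begin{lemma}\label{tilt}
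Let $0<p,p_j<\infty$, and let $f_j\ge0$ be simple functions with bounded support, $\|f_j\|_{p_j}=1$, and $T\vec f\ne0$. Then, there exists a regular $Z$ in $H^n$ such that
\[
\log\|T\vec f\|_p=h(Z)+\eps h(B_0Z)-\sum_ja_jh(B_jZ)-\sum_ja_j\KL(\rho_j,f_j^{p_j}).
\]
\end{lemma}

\begin{proof}
Since $\bigcap_jV_j=0$, both $F:=\prod_jf_j\circ B_j$ and $G:=T\vec f$ are bounded, with bounded support. Let $Z$ have density $F\cdot(G\circ B_0)^{p-1}/\|G\|_p^p$ on $\{G\circ B_0>0\}$. Then, $B_0Z$ has density $G^p/\|G\|_p^p$. The variables $\log F(Z)$ and $\log G(B_0Z)$ are integrable, and
\begin{align*}
h(Z)&=-\E\log F(Z)+(1-p)\E\log G(B_0Z)+p\log\|G\|_p,\\
h(B_0Z)&=-p\,\E\log G(B_0Z)+p\log\|G\|_p .
\end{align*}
Hence, $h(Z)+\eps h(B_0Z)=\log\|G\|_p-\E\log F(Z)$. It remains to observe that $-p_j\E\log f_j(B_jZ)=h(B_jZ)+\KL(\rho_j,f_j^{p_j})$.
\end{proof}

\section{Technical results}

This section contains the algebraic, combinatorial, and Gaussian lemmas on which the proofs rely.

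\subsection{Lattices of subspaces}

By a \textit{lattice} we mean a family $\mathcal L$ of subspaces that is closed under sums and intersections, and contains $0$ and the whole space. Its \textit{atoms} are its minimal non-zero elements.

For $U\subseteq W$ in $\mathcal L$, we say that $W/U$ is \textit{split} if $W$ is the sum of $U$ and of elements of $\mathcal L$ that are minimal among those strictly containing $U$. Since $\mathcal L$ is modular and has finite length, this property passes to subintervals, and the intervals $[U\cap V,V]$ and $[U,U+V]$ are isomorphic (see \cite[Chapters I and IV]{Birkhoff}). Consequently, if $W/U$ and $W'/U'$ are split, and $V\in\mathcal L$, then
\begin{equation}\label{split}
(W\cap V)/(U\cap V)\quad\text{and}\quad(W+W')/(U+U')\quad\text{are split.}
\end{equation}

The filtrations in the next proof, and the idea of minimizing their squared weights, come from \cite{HKKP}.

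\begin{lemma}\label{atoms}
If a lattice $\mathcal L$ in $H$ contains $V_1,\dots,V_m$, then every element of $\mathcal L$ is a sum of atoms.
\end{lemma}

\begin{proof}
It is enough to show that $H/0$ is split, so assume that it is not. A basis $v_1,\dots,v_d$ of $H$ and weights $x\in\R^d$ define the filtration $W_\lambda:=\operatorname{span}\{v_i:x_i\le\lambda\}$, $\lambda\in\R$. Call it \textit{admissible} if $W_\lambda\in\mathcal L$ and $W_{\lambda+1}/W_\lambda$ is split for every $\lambda$. A maximal chain in $\mathcal L$, labeled by consecutive integers, is admissible. By our assumption, every admissible filtration has $\max x_i-\min x_i\ge1$.

Take an admissible filtration. Subtracting a constant from the weights, which does not increase $|x|$, we may suppose that $\sum_ix_i=0$. For each $j$, we can change the basis, keeping the filtration and the weights, so that $V_j=\operatorname{span}\{v_i:i\in I_j\}$. Then,
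\[
\sum_{i\in I_j}x_i=\int_{\min x_i}^{\max x_i}\left(\frac{\dim V_j\dim W_\lambda}d-\dim(V_j\cap W_\lambda)\right)d\lambda,
\]
and using that $\sum_jc_jd_j=d$, we get
\[
\sum_jc_j\sum_{i\in I_j}x_i=\int_{\min x_i}^{\max x_i}\Big(\sum_jc_j\dim B_jW_\lambda-\dim W_\lambda\Big)d\lambda\ge\kappa_0 .
\]
Thus, $\sum_{i\in I_j}x_i\ge\kappa_1:=\kappa_0/(c_1+\dots+c_m)$ for some $j$.

Subtract $t:=\kappa_1/d$ from the weights with index in $I_j$. The new filtration is $W_\lambda+(V_j\cap W_{\lambda+t})$, which is admissible by \eqref{split}. The quantity $|x|^2$ has decreased by at least $2t\kappa_1-t^2d=\kappa_1^2/d$. This step can be repeated indefinitely, which is absurd.
\end{proof}

Let $E$ be a Euclidean space. For $u=(u_1,\dots,u_s)\in\operatorname{End}(E)^s$, we write $u=\sum_iu_i\e_i$, and
\[
[u]:=\{(u_1x,\dots,u_sx):x\in E\}\subseteq E^s .
\]
A lattice in $E^s$ is \textit{framed} if it contains every $[\e_i]$, as well as $[\e_i-\e_k]$ for all the edges $ik$ of some connected graph on $\{1,\dots,s\}$.

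Note that a lattice containing the summands of a direct sum decomposition is closed under the associated projections. Indeed, the projection of $V$ onto $W$ along $W'$ is $(V+W')\cap W$.

\begin{lemma}\label{frame}
If a lattice $\mathcal L$ in $H$ contains $V_1,\dots,V_m$, then we can identify $H$ linearly with some $E^s$, $s\ge2$, so that $\mathcal L$ is framed and the $[\e_i]$ are atoms. Moreover, every atom has the form $[u]$, with $u_i=1$ for some $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{atoms}, $H=E_1\oplus\dots\oplus E_s$ for some atoms $E_i$. By \eqref{simple}, some $V_j$ is non-zero, so $s\ge2$. The projection of an atom to $E_i$ has its kernel and its image in $\mathcal L$, so it is zero or bijective.

Join $i$ and $k$ if some atom has non-zero projections to both $E_i$ and $E_k$. Suppose that this graph is disconnected. Then, $H=H'\oplus H''$ non-trivially, with every atom contained in one of the summands. Each $V_j$ is a sum of atoms, so $d_j=\dim B_jH'+\dim B_jH''$. Adding \eqref{simple} for $H'$ and $H''$, we get $d<d$. Hence, the graph is connected.

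For each edge $ik$, projecting the corresponding atom to $E_i\oplus E_k$, we find in $\mathcal L$ the graph of an isomorphism $E_i\to E_k$. We identify the spaces $E_i$ along a spanning tree, so that these graphs become $[\e_i-\e_k]$.
\end{proof}

The following is the classical construction of the coordinate ring (see \cite{vN}).

\begin{lemma}\label{ring}
Let $\mathcal M$ be a framed lattice in $E^s$, with $s\ge3$. Then, the set
\[
D:=\{u\in\operatorname{End}(E):[\e_i-u\e_k]\in\mathcal M\}
\]
does not depend on the pair $i\ne k$. It is a ring, and it contains the inverses of its bijective elements. If $u\in D^s$ and some $u_i=1$, then $[u]\in\mathcal M$.
\end{lemma}

\begin{proof}
Call this set $D_{ik}$ for the moment. For distinct $i,k,l$,
\[
([\e_i-u\e_k]+[\e_k-v\e_l])\cap([\e_i]+[\e_l])=[\e_i-vu\e_l].
\]
By connectedness, $1\in D_{ik}$ for all $i\neq k$. Taking $u=1$ or $v=1$, we see that all the sets $D_{ik}$ coincide, and then that $D$ is closed under products. For bijective $u$, $[\e_i-u\e_k]=[\e_k-u^{-1}\e_i]$. Next, for $u_k\in D$,
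\[
\Big[\e_i-\sum_{k\ne i}u_k\e_k\Big]=\bigcap_{k\ne i}\Big([\e_i-u_k\e_k]+\sum_{l\ne i,k}[\e_l]\Big)\in\mathcal M .
\]
Projecting $[\e_1-\e_2-\e_3]$, we get $[\e_2+\e_3]\in\mathcal M$. So $-1\in D$, which also gives the last assertion. Finally,
\[
([\e_1-u\e_2-v\e_3]+[\e_2-\e_3])\cap([\e_1]+[\e_2])=[\e_1-(u+v)\e_2],
\]
and $D$ is closed under sums.
\end{proof}

\subsection{Construction of finite sets}

The next lemma turns a failure of rigidity into a finite configuration.

\begin{lemma}\label{sets}
Suppose that $V_0$ is not rigid, and let $\eta>0$. Then, for arbitrarily large integers $N$, there exists $S\subseteq H$ with $\#S=N^d$ such that $\#B_jS\le N^{(1+\eta)d_j}$, $j=1,\dots,m$, and every fiber of $B_0$ contains at most $N^{d-d_0-1}$ points of $S$.
\end{lemma}

\begin{proof}
Choose bases of $H$ and of the $H_j$, and let $\Lambda$ be the set of entries of the matrices of $B_1,\dots,B_m$. Let $R_k\subseteq\R$ be the additive group generated by the monomials of degree at most $k$ in the elements of $\Lambda$. It is free, of rank $1\le r_k\le(k+1)^{\#\Lambda}$, so $r_{k+1}<(1+\eta)r_k$ for some $k$.

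Let $X\subseteq R_k$ consist of the elements whose coordinates in a fixed basis lie in $\{1,\dots,M\}$, and write $N:=\#X=M^{r_k}$. Each coordinate of $B_j$ maps $X^d$ into a box of side $O(M)$ in $R_{k+1}$. Hence, $\#B_j(X^d)\le N^{(1+\eta)d_j}$ for large $M$.

Let $\mathcal E$ be the set of additive maps of $H$ that preserve $V_1,\dots,V_m$. It is a ring containing the real scalars. Therefore,
\[
V_*:=\{z\in H:\varphi(z)\in V_0\text{ for every }\varphi\in\mathcal E\}
\]
is a real subspace of $V_0$, and it is proper by hypothesis. Some $\dim V_*$ coordinates are jointly injective on $V_*$, so each coset of $V_*$ contains at most $N^{d-d_0-1}$ points of $X^d$.

For $z\ne z'$ in $X^d$, the condition $\varphi(z-z')=0$ defines a proper subspace of the real vector space $\mathcal E$. So does the condition $\varphi(z-z')\in V_0$, provided that $z-z'\notin V_*$. Pick $\varphi\in\mathcal E$ outside these finitely many subspaces, and take $S:=\varphi(X^d)$. Then, $\#S=N^d$, and the fibers of $B_0$ are as required. Since $B_jz$ determines $B_j\varphi(z)$, we also have $\#B_jS\le\#B_j(X^d)$.
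\end{proof}

\subsection{Some properties of Gaussian vectors}

Let $\zeta$ be a standard Gaussian vector in $H^n$. If $Q_j$ are orthogonal projections of $H$, and $\beta_j>0$ satisfy $\sum_{j\in J}\beta_jQ_j\le I$, then for all $F_j\ge0$,
\begin{equation}\label{hyper}
\E\prod_{j\in J}F_j(Q_j\zeta)^{\beta_j}\le\prod_{j\in J}\big(\E F_j(Q_j\zeta)\big)^{\beta_j}.
\end{equation}
To see this, write $I-\sum_{j\in J}\beta_jQ_j$ as a positive combination of projections, and apply Theorem~\ref{known}(c).

Let $\mathcal N$ be the span of the affine functions of $\zeta$ and of the quadratic forms $\langle M\zeta,\zeta\rangle$, where $M$ is a symmetric operator on $H^n$ commuting with $P_1,\dots,P_m$.

\begin{lemma}\label{gap}
There exists $\vartheta<1$ such that if $\vec a$ is close to $\vec c$, and the orthogonal projections $Q_j$ are close to the $P_j$, then every $S\in L^2(\zeta)$ orthogonal to $\mathcal N$ satisfies
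\[
\sum_ja_j\big\|\E[S\,|\,Q_j\zeta]\big\|_2^2\le\vartheta\|S\|_2^2 .
\]
\end{lemma}

\begin{proof}
Identify the Hermite polynomials of degree $k$ with the symmetric $k$-tensors on $H^n$. On them, $\E[\,\cdot\,|\,Q_j\zeta]$ acts as $Q_j^{\otimes k}$. For $k>3$, we have $Q_j^{\otimes k}\le Q_j^{\otimes3}\otimes I$, so it suffices to treat $k=2$ and $k=3$. These spaces are finite-dimensional, so it suffices to prove a strict inequality for $\vec a=\vec c$ and $Q_j=P_j$.

We have $\sum_jc_jP_j^{\otimes k}\le\sum_jc_jP_j\otimes I=I$. If equality holds at a symmetric tensor $\Theta$, then $(P_j\otimes I)\Theta=P_j^{\otimes k}\Theta$ for every $j$. By symmetry, $P_j$ can then be moved from any argument of $\Theta$ to any other. For $k=2$, this says that $\Theta$ corresponds to an element of $\mathcal N$. For $k=3$,
\[
\Theta(P_iP_jx,y,z)=\Theta(x,P_iy,P_jz)=\Theta(P_jP_ix,y,z).
\]
Thus, $K:=\{x:\Theta(x,\cdot,\cdot)=0\}$ is invariant under the $P_j$, and it contains the ranges of their commutators. The $P_j$ then commute on $K^\perp$. If $\Theta\neq0$, they have a common eigenvector in $H^n$, and hence in $H$, contradicting Lemma~\ref{irred}.
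\end{proof}

\section{An entropy inequality}

We now show that the Brascamp--Lieb deficit controls the entropy of the projection along any rigid subspace. For a regular $Z$ in $H^n$, and a subspace $V\subseteq H$, define
\[
e(V):=h(P_{V^\perp}Z)-\frac{\codim V}d\,h(Z),\qquad\delta(Z):=\sum_jc_jh(P_jZ)-h(Z),
\]
with $e(H):=0$. Note that $\delta(Z)=\sum_jc_je(V_j)$. Also, $\delta(Z)\ge0$ by \eqref{gibbs} and Theorem~\ref{known}(c).

\begin{theorem}\label{entropy}
If $V_0$ is rigid, then there exists $C>0$ such that for every regular $Z$ in $H^n$,
\[
|e(V_j)|\le C(1+\delta(Z)),\qquad j=0,1,\dots,m .
\]
\end{theorem}

\begin{proof}
For two functions of $Z$, we write $\mathcal A\preceq\mathcal B$ if $\mathcal A\le\mathcal B+C(1+\delta(Z))$, with $C$ independent of $Z$. We call a subspace $V$ \textit{tame} if $e(V)\preceq0$.

\smallskip
\textit{Step 1: the tame subspaces form a lattice.} Let $V$ have codimension $k\ge1$. Consider the maps $P_j$ with exponents $(1-t)c_j$, together with $P_{V^\perp}$ with exponent $td/k$. By \eqref{simple}, this datum satisfies the hypotheses of Theorem~\ref{known}(a) for small $t>0$. Applying \eqref{gibbs} to it, we get $(1-t)\delta(Z)+\frac{td}ke(V)\ge-C$. Hence,
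\begin{equation}\label{lower}
e(V)\succeq0\quad\text{for every subspace }V.
\end{equation}
Since $\delta(Z)=\sum_jc_je(V_j)$, it follows that $V_1,\dots,V_m$ are tame. In suitable coordinates, \eqref{submod} gives
\begin{equation}\label{submod2}
e(V\cap W)+e(V+W)\preceq e(V)+e(W).
\end{equation}
By \eqref{lower} and \eqref{submod2}, the tame subspaces form a lattice $\mathcal L$. It remains to prove that $V_0\in\mathcal L$. We identify $H$ with $E^s$ as in Lemma~\ref{frame}.

\smallskip
\textit{Step 2: adding a coordinate.} Write $Z=(Z_1,\dots,Z_s)$. Let $Z_{s+1}$ be a conditionally independent copy of $Z_1$ given $(Z_2,\dots,Z_s)$, and put $\widetilde Z:=(Z_1,\dots,Z_{s+1})$. This vector is regular, with
\[
h(\widetilde Z)=2h(Z_1,\dots,Z_s)-h(Z_2,\dots,Z_s).
\]
For a subspace $V\subseteq E^{s+1}$, let $\tilde e(V):=h(P_{V^\perp}\widetilde Z)-\frac{\codim V}dh(Z)$. Then, $\tilde e$ satisfies \eqref{submod2}, and $\tilde e(0)=-e([\e_1])+O(1)\succeq0$.

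The maps $\pi(x):=(x_1,\dots,x_s)$ and $\pi'(x):=(x_{s+1},x_2,\dots,x_s)$ both send $\widetilde Z$ to a vector with the law of $Z$. Hence, for $V\subseteq H$,
\begin{equation}\label{pull}
\tilde e(\pi^{-1}V)=e(V)+O(1),\qquad\tilde e(\pi'^{-1}V)=e(V)+O(1).
\end{equation}
In particular, $\tilde e(\ker\pi)=O(1)$, and $\tilde e(V+\ker\pi)\succeq0$ for every $V\subseteq E^{s+1}$. So \eqref{submod2} gives $\tilde e(V)\succeq\tilde e(V\cap\ker\pi)$. Repeating this with $\pi'$, we obtain $\tilde e(V)\succeq\tilde e(0)\succeq0$. As before, $\mathcal M:=\{V:\tilde e(V)\preceq0\}$ is a lattice.

By \eqref{pull}, $\mathcal M$ contains $[\e_1]=\ker\pi'$, $[\e_{s+1}]=\ker\pi$, and $[\e_i]=\pi^{-1}[\e_i]\cap\pi'^{-1}[\e_i]$ for $2\le i\le s$. For $V\subseteq H$, we have $V\times0=\pi^{-1}V\cap(H\times0)$ and $\pi^{-1}V=(V\times0)+[\e_{s+1}]$. Therefore,
\begin{equation}\label{transfer}
V\in\mathcal L\iff V\times0\in\mathcal M .
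\end{equation}
The same holds with the roles of the coordinates $1$ and $s+1$ exchanged. Thus, $\mathcal M$ is framed, and Lemma~\ref{ring} provides a ring $D\subseteq\operatorname{End}(E)$.

\smallskip
\textit{Step 3: rigid subspaces are tame.} If $0\ne u\in D$, then $[\e_1-u\e_2]\cap[\e_1]$ belongs to $\mathcal L$ and is strictly contained in the atom $[\e_1]$. So $u$ is bijective, and $D$ is a division ring. By Lemma~\ref{ring} and \eqref{transfer}, $[u]\in\mathcal L$ for every $u\in D^s$, because $[u]=[uu_i^{-1}]$ when $u_i\neq0$. Conversely, an atom of $\mathcal L$ has the form $[u]$ with some $u_i=1$, and projecting it to the coordinates $i$ and $k$, we see that $u_k\in D$.

Regard $E$ as a left vector space over $D$. If $\varphi:E\to E$ is $D$-linear, then the additive map $\varphi\oplus\dots\oplus\varphi$ preserves every atom. By Lemma~\ref{atoms}, it preserves $V_1,\dots,V_m$, and by rigidity, it preserves $V_0$.

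Given $z\in V_0$, write $z_i=\sum_lu_{il}y_l$, with $u_{il}\in D$ and the $y_l\in E$ linearly independent over $D$. For each $l$ and each $x\in E$, some $D$-linear $\varphi$ sends $y_l$ to $x$ and the other $y_{l'}$ to $0$. Hence, $[(u_{1l},\dots,u_{sl})]\subseteq V_0$ for every $l$, and $z$ lies in the sum of these subspaces. Thus, $V_0$ is a sum of elements of $\mathcal L$, and since finitely many suffice, $V_0\in\mathcal L$.
\end{proof}

\section{Estimates below \texorpdfstring{$L^1$}{L1}}

We can now decide when $T$ is bounded for some $p<1$.

\subsection{Restricted weak-type results}

\begin{theorem}\label{negative}
Suppose that $V_0$ is not rigid. Let $0<p<1$, and $0<p_1,\dots,p_m\le\infty$. Then, there is no constant $C$ such that for all sets $\Omega_j\subseteq H_j^n$ of finite measure,
\[
\|T(\chi_{\Omega_1},\dots,\chi_{\Omega_m})\|_{L^{p,\infty}}\le C\prod_j|\Omega_j|^{1/p_j}.
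\]
\end{theorem}

\begin{proof}
Assume that the estimate holds, so that \eqref{scaling} is satisfied. Take $S$ as in Lemma~\ref{sets}, and place it in the first coordinate of $H^n$. Let $\Omega$ and $\Omega_j$ be the $\tau$-neighborhoods of $S$ and $P_jS$, respectively. Then,
\[
|\Omega_j|\lesssim(\tau^nN^{1+\eta})^{d_j}\quad\text{and}\quad T(\chi_{\Omega_1},\dots,\chi_{\Omega_m})\ge G,
\]
where $G$ is the integral of $\chi_\Omega$ along the fibers of $P_0$. For $\tau$ small enough,
\[
\|G\|_1\gtrsim(\tau^nN)^d\quad\text{and}\quad\|G\|_\infty\lesssim(\tau^nN)^{d-d_0}N^{-1}.
\]
Since $\|G\|_1\le\frac1{1-p}\|G\|_{L^{p,\infty}}^p\|G\|_\infty^{1-p}$, we deduce that
\[
(\tau^nN)^{d+\eps d_0}N^\eps\lesssim\|G\|_{L^{p,\infty}}\lesssim(\tau^nN^{1+\eta})^{d+\eps d_0},
\]
with constants independent of $N$ and $\tau$. For $\eta<\eps/(d+\eps d_0)$, this fails as $N\to\infty$.
\end{proof}

\subsection{Strong-type results}

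For densities $\rho_j$ on $H_j^n$, we write
\[
\mathcal I(\vec\rho\,):=\int_{H^n}\prod_j(\rho_j\circ P_j)^{c_j}\le1 .
\]
We call $\vec f$ \textit{normalized} if $f_j\ge0$ and $\|f_j\|_{p_j}=1$ for every $j$.

\begin{theorem}\label{positive}
Suppose that $V_0$ is rigid, and let $p$ be given by \eqref{scaling}.
\begin{enumerate}
\item[(a)] For $\vec a$ close to $\vec c$, we have $\|T\vec f\|_p\le e^{C|\vec a-\vec c\,|}\prod_j\|f_j\|_{p_j}$.
\item[(b)] Consider a sequence of exponents $\vec a\to\vec c$, and normalized tuples $\vec f$ with $\liminf\|T\vec f\|_p\ge1$. Then, there are densities $\rho_j$ such that $\|\rho_j-f_j^{p_j}\|_1\to0$ and $\mathcal I(\vec\rho\,)\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By monotone convergence, in both parts we may assume that $\vec f$ is as in Lemma~\ref{tilt}. Let $Z$ be the corresponding vector. By \eqref{scaling} and Theorem~\ref{entropy},
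\begin{align*}
h(Z)+\eps h(P_0Z)-\sum_ja_jh(P_jZ)&=-\delta(Z)+\eps e(V_0)-\sum_j(a_j-c_j)e(V_j)\\
&\le-\delta(Z)+C|\vec a-\vec c\,|(1+\delta(Z)).
\end{align*}
Hence, for $\vec a$ close to $\vec c$,
\[
\log\|T\vec f\|_p+\tfrac12\delta(Z)+\sum_ja_j\KL(\rho_j,f_j^{p_j})\le C|\vec a-\vec c\,| .
\]
This proves (a). In the situation of (b), it shows that $\delta(Z)\to0$ and $\KL(\rho_j,f_j^{p_j})\to0$. We conclude with Pinsker's inequality and \eqref{gibbs}.
\end{proof}

\section{Best constants}\label{s6}

In this section, we identify the extremizers. Except in the statement of Theorem~\ref{main}, we assume that $V_0$ is rigid, $\vec a$ is close to $\vec c$, and $p\le1$.

\subsection{Gaussians and symmetries}

For a positive definite operator $\Sigma$ on $H$, write $\Sigma_j:=B_j\Sigma B_j^*$, and
\[
\Phi_{\vec a}(\Sigma):=\log\det\Sigma+\eps\log\det\Sigma_0-\sum_ja_j\log\det\Sigma_j .
\]
By \eqref{scaling}, this function is invariant under dilations of $\Sigma$. For symmetric $M$,
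\[
\Phi_{\vec c}\,(I+M)=-\frac12\sum_jc_j\|P_jM(I-P_j)\|_{HS}^2+O(\|M\|^3).
\]
The quadratic term vanishes only if $M$ commutes with every $P_j$, and then $M$ is scalar by Lemma~\ref{irred}. By the implicit function theorem, $\Phi_{\vec a}$ has a unique critical point $\Sigma=\Sigma_{\vec a}$ near $I$ with $\tr\Sigma=d$, and $\Sigma_{\vec a}\to I$ as $\vec a\to\vec c$. Define
\begin{equation}\label{constant}
A_{\vec a}:=\exp\Big(\frac n2\Phi_{\vec a}(\Sigma_{\vec a})\Big).
\end{equation}

From now on, $Z$ is the centered Gaussian vector in $H^n$ with covariance $\Sigma$. We denote by $\gamma$ and $\gamma_j$ the densities of $Z$ and $P_jZ$, and by $\gamma^\circ$ and $\gamma_j^\circ$ the standard ones, which correspond to $\vec a=\vec c$. The critical point equation is
\[
\Sigma^{-1}+\eps B_0^*\Sigma_0^{-1}B_0=\sum_ja_jB_j^*\Sigma_j^{-1}B_j,
\]
and it says that $\prod_j(\gamma_j\circ B_j)^{a_j}=A_{\vec a}\,\gamma\cdot(\gamma_0\circ B_0)^\eps$. Consequently, if $f_j=\gamma_j^{a_j}F_j$, then $\|f_j\|_{p_j}^{p_j}=\E F_j(P_jZ)^{p_j}$, and
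\begin{equation}\label{gaussform}
\|T\vec f\|_p^p=A_{\vec a}^p\,\mathcal T\Big(\prod_jF_j(P_jZ)\Big),\qquad\text{where }\ \mathcal T(Y):=\E\big(\E[Y\,|\,P_0Z]^p\big).
\end{equation}
In particular, the normalized tuple $(\gamma_j^{a_j})_j$ gives the value $A_{\vec a}$. This computation is valid in any linear coordinates. Since $p\le1$, the functional $\mathcal T$ is monotone and subadditive on non-negative variables, and $\mathcal T(Y)\le(\E Y)^p$.

Let $\mathfrak A$ be the algebra of linear operators on $H^n$ that preserve $V_1^n,\dots,V_m^n$. The entries of such an operator are endomorphisms of $H$ that preserve $V_1,\dots,V_m$, so it also preserves $V_0^n$. Let $\Gamma$ be the Lie group of invertible affine maps of $H^n$ with linear part in $\mathfrak A$. Each $\sigma\in\Gamma$ induces affine bijections $\sigma_j$ of $H_j^n$, $j=0,\dots,m$.

The group $\Gamma$ acts on normalized tuples by pushing forward the densities $f_j^{p_j}$. This multiplies $\|T\vec f\|_p$ by a factor independent of $\vec f$. The factor is $1$, because we can iterate $\sigma^{\pm1}$ and $T$ is bounded. For a tuple of densities, we define the $\Gamma$-invariant quantity
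\[
\dist_{\vec a}(\vec\rho\,):=\inf_{\sigma\in\Gamma}\sum_j\|\rho_j-(\sigma_j)_*\gamma_j\|_1 .
\]

\subsection{A local estimate}

\begin{proposition}\label{local}
There exist $\eta_0,\kappa>0$ with the following property. If $|\vec a-\vec c\,|\le\eta_0$, $p\le1$, and $\vec f$ is normalized, with $\mathfrak d:=\dist_{\vec a}(f_1^{p_1},\dots,f_m^{p_m})\le\eta_0$, then
\[
\|T\vec f\|_p\le A_{\vec a}(1-\kappa\mathfrak d^2).
\]
\end{proposition}

\begin{proof}
Consider any sequence of exponents and normalized tuples with $\vec a\to\vec c$ and $\mathfrak d\to0$. It suffices to prove that the estimate holds, with some $\kappa>0$, for all large indices. We omit the index, and all limits refer to this sequence.

\smallskip
\textit{Step 1: choice of the Gaussian.} Applying elements of $\Gamma$, we may assume that $f_j^{p_j}\to\gamma_j^\circ$ in $L^1$. The functions
\[
\sigma\longmapsto\sum_j\frac1{1-a_j}\int f_j\cdot\big((\sigma_j)_*\gamma_j\big)^{1-a_j}
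\]
converge locally uniformly on $\Gamma$. By H\"older's inequality, the limit is maximal exactly when $(\sigma_j)_*\gamma_j^\circ=\gamma_j^\circ$ for all $j$. Since $\gamma^\circ=\prod_j(\gamma_j^\circ\circ P_j)^{c_j}$, this means that $\sigma$ belongs to the compact group of orthogonal elements of $\Gamma$. So our functions have local maximizers that approach this group. Applying their inverses to $\vec f$, we may assume that the identity is a local maximizer, and still $f_j^{p_j}\to\gamma_j^\circ$.

Define the random variables $u_j:=(f_j\gamma_j^{-a_j})(P_jZ)-1\ge-1$, and $U:=\sum_ju_j$. For $M\in\mathfrak A$ and $z_0\in H^n$, the derivative of $\sigma_*\gamma$ along the curve $z\mapsto z+t(Mz+z_0)$ is $q\gamma$, where
\[
q(z):=\langle\Sigma^{-1}z,Mz+z_0\rangle-\tr M .
\]
The derivative of its $j$th marginal is $\E[q(Z)\,|\,P_jZ=\cdot\,]\,\gamma_j$. As $\E q(Z)=0$, local maximality gives
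\begin{equation}\label{orth}
\E[q(Z)U]=0 .
\end{equation}

\smallskip
\textit{Step 2: small and large values.} For $\lambda>1$ and $u\ge-1$, let $\Psi_\lambda(u):=\frac{(1+u)^\lambda-1}\lambda-u$, and write $\psi_j:=\Psi_{p_j}$. Then, $\psi_j(u)\eqsim u^2$ for $|u|\le1$, and $\psi_j(u)\eqsim u^{p_j}$ for $u\ge1$. Near $0$, $\psi_j(u)=\frac{p_j-1}2u^2+O(|u|^3)$. Since $\E(1+u_j)^{p_j}=1$,
\[
\Delta:=\sum_j\E\psi_j(u_j)=-\E U\longrightarrow0 .
\]
From $|(1+u)^{p_j}-1|\lesssim\psi_j(u)^{1/2}+\psi_j(u)$, we get $\mathfrak d^2\lesssim\Delta$. Thus, by \eqref{gaussform}, it is enough to prove that for some $\kappa'>0$,
\begin{equation}\label{goal}
\mathcal T\Big(\prod_j(1+u_j)\Big)\le1-\kappa'\Delta+o(\Delta).
\end{equation}
This is clear if $\Delta=0$, so we assume that $\Delta>0$.

Choose integers $L\to\infty$ with $L^L\le\log(1/\Delta)$. By the pigeonhole principle, some $\tau\in\{L^{-2},\dots,L^{-L}\}$ satisfies
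\[
\sum_j\E\big[\psi_j(u_j)\chi_{\{\tau<|u_j|\le L\tau\}}\big]=o(\Delta).
\]
Put $\chi_j:=\chi_{\{|u_j|>\tau\}}$, $b_j:=u_j\chi_j$, and $w_j:=u_j-b_j$. We have $\tau|b_j|\lesssim\psi_j(b_j)$ everywhere, and $\tau|b_j|\lesssim\psi_j(b_j)/L$ where $|b_j|>L\tau$. Hence,
\begin{equation}\label{tails}
\tau\,\E|b_j|=o(\Delta),\qquad\text{and}\qquad\E\big[(2+u_j)^{p_j}\chi_j\big]\lesssim\tau^{-2}\Delta=\Delta^{1-o(1)}.
\end{equation}

\smallskip
\textit{Step 3: the exceptional event.} Call $J\subseteq\{1,\dots,m\}$ \textit{transversal} if $J\neq\varnothing$ and $\bigcap_{j\in J}H_j=0$. We claim that for such $J$,
\begin{equation}\label{transv}
\mathcal T(\Pi_J)=o(\Delta),\qquad\text{where }\ \Pi_J:=\prod_{j\in J}(2+u_j)\chi_j .
\end{equation}

If $\sum_{j\in J}c_j>1$, we apply Theorem~\ref{positive}(a) and \eqref{gaussform}, with $F_j=1$ for $j\notin J$. By \eqref{tails}, we get $\mathcal T(\Pi_J)\le\Delta^{\sum_{j\in J}c_j-o(1)}$, as claimed.

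Suppose now that $\sum_{j\in J}c_j\le1$. By transversality, we can fix $\lambda$ such that
\[
\Big\|\sum_{j\in J}c_jP_j\Big\|<\lambda<\sum_{j\in J}c_j .
\]
The numbers $\beta_j:=c_j/\lambda$ satisfy $\beta_j>c_j$ and $\sum_{j\in J}\beta_j>1$. Write $Z=\Sigma^{1/2}\zeta$, and let $Q_j$ be the orthogonal projection onto $\Sigma^{1/2}H_j$. Then, $P_jZ$ and $Q_j\zeta$ determine each other, and $Q_j\to P_j$. Eventually, $\sum_{j\in J}\beta_jQ_j\le I$ and $1/\beta_j\le p_j$. By \eqref{hyper} and \eqref{tails},
\[
\mathcal T(\Pi_J)\le(\E\Pi_J)^p\le\Delta^{\sum_{j\in J}\beta_j-o(1)},
\]
which proves \eqref{transv}.

Let $\mathcal B$ be the event that $\{j:\chi_j=1\}$ is transversal. Summing \eqref{transv} over $J$, and using that $\mathbb P(\mathcal B)\le\mathcal T(\chi_{\mathcal B})$, we obtain
\begin{equation}\label{bad}
\mathcal T\Big(\chi_{\mathcal B}\prod_j(1+u_j)\Big)=o(\Delta),\qquad\text{and}\qquad\mathbb P(\mathcal B)=o(\Delta).
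\end{equation}

\smallskip
\textit{Step 4: the remaining large values.} By Lemma~\ref{irred}, we can fix $\varsigma<1$ such that $\sum_{j\in J}c_j<\varsigma$ for every $J$ that is not transversal. Eventually, the same holds with $a_j$ in place of $c_j$. Outside $\mathcal B$, the inequality between the arithmetic and geometric means, with weights $a_j/\varsigma$, gives
\begin{equation}\label{amgm}
\prod_j(1+b_j)\le1+\sum_jb_j+\sum_j\Psi_{\varsigma p_j}(b_j)\le1+\sum_jb_j+\vartheta_1\sum_j\psi_j(b_j),
\end{equation}
for some fixed $\vartheta_1<1$. To justify the last step, note that $\Psi_\lambda(u)$ is strictly increasing in $\lambda$ for $u\neq0$. Moreover, $\Psi_{\varsigma\lambda}(u)/\Psi_\lambda(u)$ tends to $\frac{\varsigma\lambda-1}{\lambda-1}<1$ as $u\to0$, and to $0$ as $u\to\infty$, uniformly for $\lambda$ near $1/c_j$.

Write $\Pi_b:=\prod_j(1+b_j)$ and $\Pi_w:=\prod_j(1+w_j)$. Since $b_jw_j=0$,
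\[
\prod_j(1+u_j)=\Pi_b+\Pi_w-1+(\Pi_b-1)(\Pi_w-1).
\]
We have $|\Pi_w-1|\lesssim\tau$, and
\[
\Pi_w=1+\sum_jw_j+\sum_{i<j}w_iw_j+O\Big(\tau\sum_jw_j^2\Big).
\]
Also, $\Pi_b\ge1-\sum_j|b_j|$, so \eqref{amgm} yields $|\Pi_b-1|\le\sum_j(|b_j|+\psi_j(b_j))$ outside $\mathcal B$. Therefore, everywhere,
\begin{align*}
\chi_{\mathcal B^c}\prod_j(1+u_j)\le1+U&+\sum_{i<j}w_iw_j+\vartheta_1\sum_j\psi_j(b_j)\\
&+C\tau\sum_j\big(|b_j|+\psi_j(u_j)\big)+C\chi_{\mathcal B},
\end{align*}
where on $\mathcal B$ we have only used that $U\ge-m$ and $|w_j|\le1$. By \eqref{tails} and \eqref{bad},
\begin{equation}\label{good}
\E\Big[\chi_{\mathcal B^c}\prod_j(1+u_j)\Big]\le1-\Delta+\sum_{i<j}\E[w_iw_j]+\vartheta_1\sum_j\E\psi_j(b_j)+o(\Delta).
\end{equation}

\smallskip
\textit{Step 5: the small values.} Let $S:=\sum_jw_j$, so that $\|S\|_2\lesssim\Delta^{1/2}$. Fix $1<\varrho<2$ with $\varrho<1/c_j$ for all $j$. By \eqref{tails}, $\|U-S\|_\varrho=o(\Delta^{1/2})$. Hence, \eqref{orth} and the identity $\E U=-\Delta$ imply that $\E[q(Z)S]=o(\Delta^{1/2})$ and $\E S=o(\Delta^{1/2})$.

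For fixed $M$ and $z_0$, the variables $q(Z)$ converge in $L^2(\zeta)$ to $\langle\zeta,M\zeta+z_0\rangle-\tr M$. Together with the constants, these limits span a space containing $\mathcal N$. So the component $S'$ of $S$ orthogonal to $\mathcal N$ satisfies $\|S\|_2^2=\|S'\|_2^2+o(\Delta)$. By the Cauchy--Schwarz inequality and Lemma~\ref{gap},
\[
\|S'\|_2^2=\sum_j\E\big[w_j\,\E[S'\,|\,Q_j\zeta]\big]\le\vartheta^{1/2}\|S'\|_2\Big(\sum_jp_j\|w_j\|_2^2\Big)^{1/2}.
\]
It follows that
\[
\sum_{i<j}\E[w_iw_j]=\frac12\Big(\|S\|_2^2-\sum_j\|w_j\|_2^2\Big)\le\vartheta\sum_j\frac{p_j-1}2\|w_j\|_2^2+o(\Delta),
\]
and the last sum equals $\sum_j\E\psi_j(w_j)+o(\Delta)$.

Since $\psi_j(u_j)=\psi_j(w_j)+\psi_j(b_j)$, the right-hand side of \eqref{good} is at most
\[
1-(1-\max\{\vartheta,\vartheta_1\})\Delta+o(\Delta).
\]
Now \eqref{goal} follows from \eqref{bad}, the subadditivity of $\mathcal T$, and the bound $\mathcal T(Y)\le(\E Y)^p$.
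\end{proof}

For $p=1$, the heat flow makes this estimate global.

\begin{corollary}\label{global}
For all densities $\rho_j$ on $H_j^n$,
\[
\mathcal I(\vec\rho\,)\le1-\kappa\min\{\dist_{\vec c}\,(\vec\rho\,),\eta_0\}^2 .
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{local} for $\vec a=\vec c$, we may assume that $\dist_{\vec c}\,(\vec\rho\,)>\eta_0$. Let $\gamma_j^t$ be the centered Gaussian density on $H_j^n$ with covariance $tI$, and put $\rho_j^t:=\rho_j*\gamma_j^t$. Following Ball (see \cite[Section 6]{BCCT}), we apply Theorem~\ref{known}(c) in the variable $z$ to get
\[
\mathcal I(\vec\rho\,)=\iint\prod_j\big(\rho_j(P_jz)\gamma_j^t(P_jx-P_jz)\big)^{c_j}\,dz\,dx\le\mathcal I(\vec\rho^{\,t}).
\]
The function $t\mapsto\dist_{\vec c}\,(\vec\rho^{\,t})$ is continuous on $[0,\infty)$. It tends to $0$ at infinity, because $\|\rho_j^t-\gamma_j^t\|_1\to0$ and $\Gamma$ contains the dilations. So it takes the value $\eta_0$ at some $t$, and we apply Proposition~\ref{local} there.
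\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $(\vec B,\vec c\,)$ be a simple datum on a space $H$ of dimension $d\ge2$, let $B_0$ be a non-zero linear surjection defined on $H$, and let $n\ge1$.
\begin{enumerate}
\item[(a)] If $\ker B_0$ is not rigid, then $T$ is not of restricted weak type $(p_1,\dots,p_m,p)$ for any exponents with $p<1$.
\item[(b)] If $\ker B_0$ is rigid, then there exists $\eta>0$ such that for all exponents satisfying \eqref{scaling}, $|\vec a-\vec c\,|<\eta$, and $p\le1$,
\[
\|T\vec f\|_{p}\le A_{\vec a}\prod_{j=1}^m\|f_j\|_{p_j},
\]
with $A_{\vec a}$ as in \eqref{constant}. This constant is the best possible. The normalized extremizers are the Gaussian tuple $(\gamma_j^{1/p_j})_j$ and its images under $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{negative}. For (b), we know from \eqref{gaussform} that the Gaussian tuple gives equality.

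We claim that if $\eta$ is small, then every normalized $\vec f$ with $\|T\vec f\|_p\ge A_{\vec a}$ satisfies $\mathfrak d\le\eta_0$, with $\mathfrak d$ as in Proposition~\ref{local}. Indeed, take a sequence of such tuples with $\vec a\to\vec c$. Since $A_{\vec a}\to1$, Theorem~\ref{positive}(b) provides densities $\rho_j$ with $\mathcal I(\vec\rho\,)\to1$. By Corollary~\ref{global},
\[
\mathfrak d\le\sum_j\|f_j^{p_j}-\rho_j\|_1+\dist_{\vec c}\,(\vec\rho\,)+\sum_j\|\gamma_j^\circ-\gamma_j\|_1\longrightarrow0,
\]
which proves the claim.

For such $\vec f$, Proposition~\ref{local} now gives $\|T\vec f\|_p=A_{\vec a}$ and $\mathfrak d=0$. Take a sequence in $\Gamma$ along which $(\sigma_j)_*\gamma_j\to f_j^{p_j}$ in $L^1$. The affine maps $\sigma_j^{\pm1}$ remain bounded. Since $\bigcap_jV_j=0$, so do $\sigma^{\pm1}$, and a subsequence converges in $\Gamma$. Hence, $\vec f$ is an image of the Gaussian tuple.
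\end{proof}

\begin{remark}
The critical point $\Sigma_{\vec a}$ and the constant $A_{\vec a}$ make sense for every $B_0$, and depend continuously on it. Thus, they give no hint of which case of Theorem~\ref{main} occurs.
\end{remark}

\section{Applications}

We conclude by working out Theorem~\ref{main} for convolution operators.

\subsection{Multilinear convolution operators}

Fix $k\ge1$ and $m\ge k+1$. Let $\theta_1,\dots,\theta_m\in\R^k$ be such that any $k+1$ of them are affinely independent. For a kernel $g$ on $(\R^n)^k$, define
\[
T_g\vec f(x):=\int_{(\R^n)^k}\prod_{j=1}^mf_j(x-\theta_j\cdot y)\,g(y)\,dy,\qquad x\in\R^n,
\]
where $\theta\cdot y:=\sum_{i=1}^k\theta^{(i)}y_i$. For $k=1$, this is \eqref{Tg}. We consider the estimate
\begin{equation}\label{Youngk}
\|T_g\vec f\|_p\le C\|g\|_r\prod_{j=1}^m\|f_j\|_{p_j},\qquad\frac kr+\sum_{j=1}^m\frac1{p_j}=k+\frac1p .
\end{equation}
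We take barycentric coordinates with respect to $\theta_1,\dots,\theta_{k+1}$. Let $\mathbb F\subseteq\R$ be the field generated by the barycentric coordinates of all the points $\theta_j$.

\begin{theorem}\label{conv}
The estimate \eqref{Youngk} holds for some exponents with $p<1$ if, and only if the barycentric coordinates of the origin belong to $\mathbb F$. The same is true of its restricted weak-type form.

Suppose that this condition holds. Let $0<t<1$ and $c_1,\dots,c_m>0$ satisfy
\begin{equation}\label{cond}
\sum_{j=1}^mc_j=1+kt,\qquad\text{and}\qquad\sum_{j\in J}(c_j-t)<1-t\quad\text{whenever }1\le\#J\le k .
\end{equation}
Then, \eqref{Youngk} holds for all exponents with $p\le1$ and $(\frac1{p_1},\dots,\frac1{p_m},\frac1r)$ close enough to $(c_1,\dots,c_m,1-t)$, and its best constant is attained by Gaussians.
\end{theorem}

\begin{proof}
Take $H=\R\times\R^k$, $B_0(x,y)=x$, $B_j(x,y)=x-\theta_j\cdot y$ for $1\le j\le m$, and $B_{m+1}(x,y)=y$, with $c_{m+1}:=1-t$. Condition \eqref{cond} is satisfied, for instance, by $c_1=\dots=c_m=\frac{1+kt}m$. Let us check that it makes the datum simple.

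Let $W$ have dimension $1\le w\le k$. If $W$ contains the line $\ker B_{m+1}$, then the right-hand side of \eqref{simple} equals
\[
1+kt+(1-t)(w-1)=w+t(k+1-w)>w .
\]
Otherwise, let $J:=\{j\le m:W\subseteq\ker B_j\}$, so that $\#J\le k+1-w$. The right-hand side is now $w+1+t(k-w)-\sum_{j\in J}c_j$, which exceeds $w$ by \eqref{cond}.

To study rigidity, we use the coordinates $z_i=x-\theta_i\cdot y$, $i=1,\dots,k+1$. An additive map that preserves the coordinate hyperplanes also preserves the axes. If it preserves $\ker B_{m+1}=\R(1,\dots,1)$ as well, then it has the form $\varphi\oplus\dots\oplus\varphi$, with $\varphi:\R\to\R$ additive.

If $\theta$ has barycentric coordinates $\lambda_i$, then $x-\theta\cdot y=\sum_i\lambda_iz_i$. Testing on the vectors $\xi\e_i-\lambda_i\xi(1,\dots,1)$, $\xi\in\R$, we see that our map preserves the kernel of this form if, and only if $\varphi(\lambda_i\xi)=\lambda_i\varphi(\xi)$ for all $i$ and $\xi$. Hence, the maps that preserve the datum are those with $\varphi$ linear over $\mathbb F$. All of them commute with a real number $\lambda$ if, and only if $\lambda\in\mathbb F$, since for $\lambda\notin\mathbb F$ we can prescribe $\varphi(1)=0$ and $\varphi(\lambda)=1$. Taking $\theta=0$, the result follows from Theorem~\ref{main}.
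\end{proof}

\begin{remark}
For $k=1$, this is the criterion in the Introduction, and \eqref{cond} allows every point with $p=1$ and $1<p_j,r<\infty$. For $m=2$, the criterion is $\theta_2/\theta_1\in\mathbb Q$. The slopes $(\xi,\xi+1,\xi+2)$ satisfy it only for rational $\xi$. The slopes $(1,\xi,\xi^2)$ satisfy it for every $\xi\ne0,\pm1$, although for transcendental $\xi$ no two of them do.
\end{remark}

\subsection{Young's inequality}

In what follows,
\[
T_g(f_1,f_2)(x):=\int_{\R^n}f_1(x+y)f_2(x-y)g(y)\,dy .
\]

\begin{corollary}\label{sharpyoung}
For $n\ge1$ and $1<r<\infty$, there exists $p_0<1$ such that if $p_0<p\le1$ and $\frac2s=\frac1p+\frac1{r'}$, then
\[
\|T_g(f_1,f_2)\|_p\le\left(\frac s{2p}\right)^{\frac n{2p}}\left(\frac s{2r'}\right)^{\frac n{2r'}}\|f_1\|_s\|f_2\|_s\|g\|_r ,
\]
with equality for suitable Gaussians.
\end{corollary}

\begin{proof}
By Theorem~\ref{conv}, we only have to compute \eqref{constant}. For $\Sigma=\operatorname{diag}(1-\xi,\xi)$ in the coordinates $(x,y)$,
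\[
\Phi_{\vec a}(\Sigma)=\frac1p\log(1-\xi)+\frac1{r'}\log\xi ,
\]
which is stationary at $\xi=\frac s{2r'}$, $1-\xi=\frac s{2p}$. By dilation invariance and the symmetry $y\mapsto-y$, this matrix is a critical point of $\Phi_{\vec a}$. For $p=1$, the critical point equation says that it puts the datum in geometric form. Since it depends continuously on $p$, it is a multiple of $\Sigma_{\vec a}$ for $p$ near $1$.
\end{proof}

If we give up the best constant, explicit exponents are available. The next proof is the argument of Katz and Tao \cite{KT} for the exponent $11/6$, written for differential entropy. A slightly better discrete exponent has recently been obtained in \cite{Far}.

\begin{proposition}
For every $n\ge1$,
\[
\|T_g(f_1,f_2)\|_{5/6}\le2^{-3n/5}\|f_1\|_{5/4}\|f_2\|_{5/4}\|g\|_{5/3}.
\]
\end{proposition}

\begin{proof}
Let $(X,Y)$ be regular, and put $A:=Y+X$ and $B:=Y-X$. Let $B'$ be a conditionally independent copy of $B$ given $A$, so that $\mathfrak t:=h(A,B,B')=2h(A,B)-h(A)$. Applying \eqref{submod} three times, with changes of variables of determinant $\pm1$, we get
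\begin{align*}
h(B-B')+\mathfrak t&\le h(A+B,A+B')+h(B,B'),\\
h(A+B-B')+\mathfrak t&\le h(A+B,B')+h(A,B-B'),\\
h(A-B')+\mathfrak t&\le h(A+B-B',B)+h(A,B').
\end{align*}
We bound the first five joint entropies on the right by subadditivity, and add. This gives
\[
5h(A,B)+h(A-B)\le4h(A)+4h(B)+3h(A+B);
\]
that is,
\[
h(X,Y)+\tfrac15h(X)\le\tfrac45h(X+Y)+\tfrac45h(X-Y)+\tfrac35h(Y)-\tfrac{3n}5\log2 .
\]
The result follows from Lemma~\ref{tilt} and monotone convergence.
\end{proof}

\begin{remark}
At these exponents, Gaussians give the lower bound $(3^{3/5}/2^{8/5})^n\approx0.638^n$ for the best constant, while $2^{-3n/5}\approx0.660^n$. We do not know if Gaussians are still extremal there.
\end{remark}

\end{document}
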